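\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathsf{k}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{remark}[proposition]{Remark}
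\numberwithin{equation}{section}

\title[Resolutions of large powers of monomial ideals]{Minimal generators and free resolutions of large powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rath and Rissner showed that the minimal generators of all large powers of a monomial ideal in two variables can be assembled from those of a single power, and they suspected that the same happens in more variables. We prove this for every monomial ideal $I$ in any number $r$ of variables, and we prove it for the whole minimal free resolution. To each multidegree $q$ in the resolution of $I^s$ we attach a set $\sigma(q)$ of at most $r$ vertices of the Newton polyhedron. For every $\ell\ge0$, a minimal free resolution of $I^{s+\ell}$ arises by translating each basis element of degree $q$, together with its boundary, by all sums of $\ell$ elements of $\sigma(q)$. This holds for $s\ge C_r\,d^{r-1}$, where $d$ is the largest degree of a minimal generator and $C_r$ is an explicit constant. The exponent $r-1$ is optimal, even if one only asks that the number of generators of $I^n$ be a polynomial in $n$ for $n\ge s$.
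\end{abstract}

\maketitle

\section{Introduction}

Many invariants of the powers $I^n$ of an ideal behave regularly once $n$ is large. Brodmann~\cite{Brodmann} proved that the associated primes stabilize. Kodiyalam~\cite{Kodiyalam} proved that the Betti numbers, among them the number $\mu(I^n)$ of minimal generators, are eventually polynomial in $n$. The eventual degrees of the syzygies were described by Bagheri, Chardin, and H\`a~\cite{BCH} and by Bagheri and Lamei~\cite{BL}. These theorems rest on finite generation. They neither say how large $n$ has to be nor describe the maps in the resolution of $I^n$.

For monomial ideals in $r$ variables, generated in degrees at most $d$, some explicit thresholds are known. For associated primes, bounds of Hoa~\cite{Hoa} and of Heuberger, Rath, and Rissner~\cite{HRR} were recently improved by Trung~\cite{Trung} to the order $d^{r-1}$. If all generators have the same degree, then $\mu(I^n)$ is the size of an iterated sumset, and a threshold was given by Granville, Smith, and Walker~\cite{GSW}. For small $n$, the numbers $\mu(I^n)$ can be very irregular~\cite{AK,EHS,Gasanova}.

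Our starting point is the work of Rath and Rissner~\cite{RR}, who determined the set $\G(I^n)$ of minimal generators itself when $r=2$. For $s\ge\mu(I)(d^2-1)+1$, they cut the staircase of $I^s$ into pieces and obtain every higher power by repeating some of the pieces and linking them again. They expected similar patterns in more variables. The obstacle they name is that their link operation needs the linear order of a planar staircase.

We solve this problem for all $r$. In place of cutting and linking, we assign to each multidegree $q$ a set $\sigma(q)$ of affinely independent vertices of the Newton polyhedron of $I$. These are the directions in which $q$ is repeated. Write $\ell\sigma(q)$ for the set of sums of $\ell$ elements of $\sigma(q)$, repetitions allowed. Theorem~\ref{thm:generators} shows that
\begin{equation*}
  \G(I^{s+\ell})=\biguplus_{x^q\in\G(I^s)}\{x^{q+w}\mid w\in\ell\sigma(q)\}
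  \qquad\text{for all }\ell\ge0,
\end{equation*}
and that the same rule produces all multigraded Betti numbers.

Our main result, Theorem~\ref{thm:resolution}, says that the rule also produces the differentials. Let $\bb_{i,q,j}$ denote the basis elements of homological degree $i$ and multidegree $q$ in a suitably chosen minimal free resolution of $I^s$. Then $I^{s+\ell}$ has a minimal free resolution with basis $\bb_{i,q+w,j}$, where $w\in\ell\sigma(q)$, in which
\begin{equation*}
  \partial\bb_{i,q,j}=\sum_{q',j'}\gamma_{q',j'}\,x^{q-q'}\bb_{i-1,q',j'}
  \quad\text{becomes}\quad
  \partial\bb_{i,q+w,j}=\sum_{q',j'}\gamma_{q',j'}\,x^{q-q'}\bb_{i-1,q'+w,j'}.
\end{equation*}
Thus one resolution determines all later ones, and no further linear algebra is needed. Both theorems hold over every field as soon as
\begin{equation*}
  s\ge 13r^2(10r+1)^r\,d^{r-1}.
\end{equation*}
The precise bounds involve certain minors of the exponent matrix and can be much smaller. The order $d^{r-1}$ cannot be improved (Example~\ref{ex:sharp}). For $r=2$ it is linear in $d$, whereas the bound of~\cite{RR} can be cubic.

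The proofs use integer programming. A version of Theorem~\ref{thm:generators} without a bound on $s$ and without explicit sets $\sigma(q)$ can be obtained from Stanley decompositions of Tor modules, as in~\cite{BCH}. We get the bound from a proximity estimate, Proposition~\ref{prop:proximity}. It is a variant of estimates of Cook, Gerards, Schrijver, and Tardos~\cite{CGST} and of Eisenbrand and Weismantel~\cite{EW}, which Trung~\cite{Trung} adapted to the matrix that we use here. Proximity controls the monomials next to a given degree, and this is enough for Betti numbers. The differentials involve monomials far below the degree of a syzygy. The main new ingredient, Proposition~\ref{prop:diameter}, controls all of them at once, with a threshold of the same order. Its proof uses the idea behind Gomory's group relaxation~\cite{Gomory}.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and chooses resolutions that are compatible with translations. In Section~\ref{sec:coordinates} we define the sets $\sigma(q)$ and show that they partition the lattice points of the dilated Newton polyhedron. Section~\ref{sec:factoring} contains the two estimates and their consequence, Theorem~\ref{thm:translation}, which relates $I^n$ to $I^{n-1}$. In Section~\ref{sec:main} we combine these results. Section~\ref{sec:sharp} shows in what sense the bounds are sharp.

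We have not optimized the dependence on $r$, and our results say nothing about powers below the threshold.

\section{Preliminaries}\label{sec:prelim}

Let $\K$ be a field, $R=\K[x_1,\dots,x_r]$ with $r\ge2$, and $\N=\{0,1,2,\dots\}$. We order exponent vectors componentwise and write $\e_u$ for unit vectors. If $p$ has a negative entry, then $x^p$ belongs to no ideal of $R$.

\begin{definition}
Let $J\subseteq R$ be a monomial ideal and $p\in\N^r$. We write $J_{\le p}$ for the ideal generated by the monomials of $J$ that divide $x^p$. We put $\beta_{i,p}(J)=\dim_\K\Tor_i^R(J,\K)_p$ and call $p$ a \emph{Betti degree} of $J$ if $\beta_{i,p}(J)\ne0$ for some $i$.
\end{definition}

\begin{fact}[{\cite[Theorem~1.34]{MS}}]\label{fact:koszul}
Regard $K^p(J)=\{\eps\in\{0,1\}^r\mid x^{p-\eps}\in J\}$ as a simplicial complex on $\{1,\dots,r\}$. Then $\beta_{i,p}(J)=\dim_\K\widetilde H_{i-1}(K^p(J);\K)$. In particular, if $p$ is a Betti degree, then $x^p\in J$ and $K^p(J)$ is not a cone.
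\end{fact}

It is well known that the part of a minimal resolution in degrees $\le p$ depends only on $J_{\le p}$, see~\cite{GPW}; canonical resolutions are constructed in~\cite{EMO}. We need the following simple form of this principle.

\begin{lemma}\label{lem:canonical}
One can choose, for all monomial ideals $J\subseteq R$ at once, minimal multigraded free resolutions $F(J)$ with the following property. Write $\bb_{i,p,j}$, $1\le j\le\beta_{i,p}(J)$, for the basis elements of homological degree $i$ and multidegree $p$. If $p,w\in\N^r$ and $J'_{\le p+w}=x^wJ_{\le p}$, then $\beta_{i,q+w}(J')=\beta_{i,q}(J)$ for all $i$ and all $q\le p$. Moreover, for $i\ge1$, the boundary of $\bb_{i,p+w,j}$ in $F(J')$ arises from the boundary of $\bb_{i,p,j}$ in $F(J)$ by replacing every $\bb_{i-1,q,j'}$ with $\bb_{i-1,q+w,j'}$.
\end{lemma}

\begin{proof}
Put $\Gamma(J,p)=\{q-p\mid q\le p,\ x^q\in J\}$. We construct the basis elements of degree $p$ and their boundaries by induction on the size of this finite set. When degrees are measured relative to $p$, the outcome will depend only on $\Gamma(J,p)$.

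If $\Gamma(J,p)$ is empty, there is no basis element of degree $p$. Otherwise, for $q\le p$ with $q\ne p$, the set $\Gamma(J,q)$ is smaller, and it is determined by $\Gamma(J,p)$ and $q-p$. The basis elements in these degrees $q$ span a complex $F'$ that maps to $J$. Its part of degree $p$,
\begin{equation*}
  \cdots\longrightarrow(F_1')_p\longrightarrow(F_0')_p\longrightarrow J_p\longrightarrow0,
\end{equation*}
is a complex of vector spaces whose bases and matrices depend only on $\Gamma(J,p)$. Choose cycles representing a basis of its homology, once for each set $\Gamma(J,p)$, and take $x^p$ if there is homology at $J_p$. For each chosen cycle adjoin a basis element of degree $p$ that maps to it. This makes the complex exact in degree $p$. The new boundaries in $F'$ lie in $(x_1,\dots,x_r)F'$, so the resulting resolution is minimal.

The hypothesis of the lemma says that $\Gamma(J',p+w)=\Gamma(J,p)$, and the assertions follow.
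\end{proof}

\begin{convention}
From now on $I\subseteq R$ is a fixed monomial ideal with $\mu=\mu(I)\ge2$ minimal generators. We denote the set of their exponent vectors by $A$, and the Newton polyhedron by $P=\conv(A)+\R_{\ge0}^r$. Following~\cite{RR}, we call the vertices of $P$ the \emph{persistent generators}.
\end{convention}

\begin{notation}\label{not:matrix}
Let $U=A\uplus\{1,\dots,r\}$. Let $M$ be the matrix with $r+1$ rows whose columns, indexed by $U$, are the \emph{generator columns} $m_a=(a,1)$ for $a\in A$ and the \emph{slack columns} $m_v=(\e_v,0)$ for $1\le v\le r$. For $n\ge1$ we consider the polytope
\begin{equation*}
  \Pi(p,n)=\{\xi\in\R_{\ge0}^U\mid M\xi=(p,n)\}.
\end{equation*}
It is nonempty if and only if $p\in nP$. It contains an integer point if and only if $x^p\in I^n$.

Let $\Delta_v$ be the largest absolute value of a maximal minor of $M$ that uses the slack column $m_v$. We put
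\begin{equation*}
  \Delta=\max_{1\le v\le r}\Delta_v
  \qquad\text{and}\qquad
  c=\min\{(10r+1)^r,\ 3r\mu\}.
\end{equation*}
\end{notation}

\begin{remark}\label{rem:Delta}
Expand such a minor along its slack columns. Up to sign, the result is the normalized volume of a simplex spanned by $k+1$ elements of $A$, projected to $k\le r-1$ coordinates other than $v$. Suppose that the generators have degree at most $d$ in the variables other than $x_v$. Then this simplex lies in $d$ times the standard simplex, so $\Delta_v\le d^{r-1}$.
\end{remark}

A vector $h$ is \emph{conformal} to a vector $y$ if every entry $h_u$ lies between $0$ and $y_u$. A \emph{circuit} of a matrix is a nonzero kernel vector with inclusion-minimal support. A circuit is determined by its support up to a scalar.

\begin{fact}[{cf.~\cite[Lemma~4.10]{Sturmfels}}]\label{fact:circuits}
If the kernel of a real matrix has dimension $k$, then every kernel vector $y$ is a sum of at most $k$ circuits that are conformal to $y$.
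\end{fact}

\begin{fact}[Steinitz lemma, {\cite{GS}}]\label{fact:steinitz}
Vectors of norm at most $1$ in a $k$-dimensional normed space whose sum is zero can be ordered so that all partial sums have norm at most $k$.
\end{fact}

\section{Coordinates from persistent generators}\label{sec:coordinates}

In two variables, a point near the boundary of $nP$ is located by the edge next to it. In general we locate it by a distinguished point of $\Pi(p,n)$. This amounts to choosing a lexicographic triangulation of the compact faces of $P$, cf.~\cite[Chapter~8]{Sturmfels}.

\begin{definition}\label{def:xi}
Fix an order $a_1,\dots,a_\mu$ of $A$ in which the persistent generators come last. The \emph{key} of $y\in\R^U$ is the vector
\begin{equation*}
  (-y_r,\dots,-y_1,\ y_{a_1},\dots,y_{a_\mu}).
\end{equation*}
We write $y\succ0$ if the first nonzero entry of the key is positive. For $p\in nP$, let $\xi(p,n)$ be the point of $\Pi(p,n)$ whose key is lexicographically smallest.
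\end{definition}

\begin{lemma}\label{lem:xi}
Let $p\in nP$ and $\xi=\xi(p,n)$.
\begin{enumerate}
\item If $0\ne y\in\ker M$ is nonnegative outside the support of $\xi$, then $y\succ0$.
\item If $\xi_a>0$, then $\xi(p+a,n+1)=\xi+\e_a$. If $\xi_a\ge1$ and $n\ge2$, then $\xi(p-a,n-1)=\xi-\e_a$.
\item The elements $a\in A$ with $\xi_a>0$ are affinely independent vertices of one compact face of $P$. In particular, there are at most $r$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors in (1) are exactly the directions in which one can move from $\xi$ within $\Pi(p,n)$. So (1) holds, and it characterizes $\xi$ among the points of $\Pi(p,n)$. The condition in (1) remains true when the support of $\xi$ is kept or made smaller. This gives (2).

For (3), note that $\sum_a\xi_aa$ is a componentwise minimal point of $nP$, since otherwise we could increase a slack entry without decreasing any other. The smallest face containing a minimal point has no recession direction and is therefore compact. All $a$ with $\xi_a>0$ lie on the corresponding face of $P$. The point can be represented by the vertices of this face alone, so our order of $A$ forces $\xi_a=0$ for all other $a$. An affine dependence would give $y\ne0$ such that both $y$ and $-y$ satisfy the hypothesis of (1), which is impossible.
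\end{proof}

\begin{definition}\label{def:sigma}
Fix an integer $T\ge2$. Let $n\ge rT$ and $p\in nP$. The entries $\xi_a(p,n)$, $a\in A$, sum to $n$, so one of them is at least $T$ by Lemma~\ref{lem:xi}(3). Let $a(p,n)$ be the first element of $A$ with this property, and put
\begin{equation*}
  \sigma(p,n)=\{a\in A\mid \xi_a(p,n)\ge T-1\text{ and $a$ does not come after }a(p,n)\}.
\end{equation*}
\end{definition}

The set $\sigma(p,n)$ contains $a(p,n)$, and it consists of affinely independent persistent generators.

\begin{proposition}\label{prop:partition}
Let $s\ge rT$ and $\ell\ge0$. Every lattice point of $(s+\ell)P$ is of the form $q+w$ for exactly one lattice point $q\in sP$ and one $w\in\ell\sigma(q,s)$. For every such pair $(q,w)$ we can write $w=b_1+\dots+b_\ell$ so that
\begin{equation*}
  b_k=a(q+b_1+\dots+b_k,\ s+k)\qquad\text{for }1\le k\le\ell.
\end{equation*}
\end{proposition}

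\begin{proof}
Let $n\ge s$. By Lemma~\ref{lem:xi}(2), the rule $\pi(p)=p-a(p,n+1)$ maps the lattice points of $(n+1)P$ to lattice points of $nP$. We determine the preimages of a point $q$.

Suppose that $\pi(p)=q$, and put $b=a(p,n+1)$. Then $\xi(q,n)=\xi(p,n+1)-\e_b$. Hence $\xi_b(q,n)\ge T-1$, and $\xi_a(q,n)<T$ for all $a$ before $b$. Thus $b\in\sigma(q,n)$.

Conversely, let $b\in\sigma(q,n)$. Since $\xi_b(q,n)>0$, we have $\xi(q+b,n+1)=\xi(q,n)+\e_b$. Therefore $a(q+b,n+1)=b$, so $\pi(q+b)=q$. Moreover, $\sigma(q+b,n+1)$ consists of those elements of $\sigma(q,n)$ that do not come after $b$.

By induction, the preimages of $q\in sP$ under $\pi^\ell$ are the points $q+b_1+\dots+b_\ell$, where $b_1,\dots,b_\ell$ is a weakly decreasing sequence in $\sigma(q,s)$. Every $w\in\ell\sigma(q,s)$ is the sum of such a sequence, and the assertions follow.
\end{proof}

\section{Factoring off a persistent generator}\label{sec:factoring}

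We now show that if $\xi_a(p,n)$ is large, then the relevant monomials of $I^n$ below $x^p$ lie in $x^aI^{n-1}$. Both estimates in this section rest on a counting lemma. Its two proofs follow~\cite{EW} and~\cite{CGST}, respectively, but they are carried out modulo a lattice of columns. We identify a subset of $U$ with the corresponding columns of $M$.

\begin{lemma}\label{lem:count}
Let $\emptyset\ne D_0\subseteq D\subseteq U$, where $D_0$ is a basis of the span of $D$. Let $\Lambda$ be the lattice generated by $D$, and let $\iota$ be the index in $\Lambda$ of the lattice generated by $D_0$. Among the bases $B$ of $\R^{r+1}$ with $D_0\subseteq B\subseteq U$, choose one with $|\det B|$ maximal. Then $\delta=|\det B|/\iota$ is a positive integer.

Let $y\in\Z^U$ and $f\in[-1,1]^U$ satisfy $My=Mf$, where $f$ has at most $3r$ nonzero entries. Suppose that there is no nonzero integer vector $h$ that vanishes on $D$, is conformal to $y$, and satisfies $Mh\in\Lambda$. Then
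\begin{equation*}
  N\coloneqq\sum_{u\notin D}|y_u|<c\,\delta.
\end{equation*}
\end{lemma}

\begin{proof}
For every basis $B'\supseteq D_0$ of columns, the group $\Z^{r+1}/(\Lambda+\Z B')$ has order $|\det B'|/\iota$. In particular $\delta$ is a positive integer.

Put $k=r+1-|D_0|\le r$. Let $\rho\colon\R^{r+1}\to\R^k$ send a vector to its coordinates at $B\setminus D_0$ with respect to the basis $B$. Then $\rho$ vanishes on $D$. By Cramer's rule and the choice of $B$, we have $\|\rho(m_u)\|_\infty\le1$ for all $u$. We prove the two bounds contained in the definition of $c$ separately, and we may assume $N>0$.

\emph{First bound.} For each $u\notin D$ take $|y_u|$ copies of $\operatorname{sgn}(y_u)m_u$. The images of these $N$ vectors under $\rho$ have norm at most $1$. Their sum is $\rho(Mf)$, of norm at most $3r$. Subtract the mean from each image and apply Fact~\ref{fact:steinitz}. We obtain an order in which all partial sums of the images have norm at most $2k+3r\le5r$.

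By hypothesis, the $N+1$ partial sums of the vectors themselves are pairwise incongruent modulo $\Lambda$. Each half-open unit cube in $\R^k$ contains the images of exactly $\delta$ classes of $\Z^{r+1}/\Lambda$, because these classes represent $\Z^{r+1}/(\Lambda+\Z B)$. Hence $N+1\le(10r+1)^k\delta\le(10r+1)^r\delta$.

\emph{Second bound.} The matrix with columns $\rho(m_u)$, $u\notin D$, has rank $k$, so its kernel has dimension at most $\mu-1$. The restriction of $y-f$ to $U\setminus D$ lies in this kernel. By Fact~\ref{fact:circuits}, it is a sum of at most $\mu-1$ conformal circuits.

Each of these circuits is supported on $(B'\setminus D_0)\cup\{u\}$ for some basis $B'\supseteq D_0$ and some $u\notin B'$. Write it as $th$ with $t>0$ and $|h_u|=|\det B'|/\iota$. As this number is the order of $\Z^{r+1}/(\Lambda+\Z B')$, the vector $h$ is integral and $Mh\in\Lambda$. By Cramer's rule, $h$ has at most $r+1$ nonzero entries, each of absolute value at most $\delta$. If $t\ge2$, then $h$ is conformal to $y$, because $f\in[-1,1]^U$. This is excluded, so $t<2$. Therefore
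\begin{equation*}
  N<3r+2(\mu-1)(r+1)\delta\le3r\mu\,\delta.\qedhere
\end{equation*}
\end{proof}

For $\eps\in\{0,1\}^r$, we also write $\eps$ for the vector in $\R^U$ that has slack entries $\eps$ and is zero on $A$. The floor of a vector is taken entrywise.

\begin{proposition}[{cf.~\cite{CGST,EW,Trung}}]\label{prop:proximity}
Let $p\in\N^r$ and $\eps\in\{0,1\}^r$ with $x^{p-\eps}\in I^n$. Then $\Pi(p-\eps,n)$ contains an integer point $\zeta$ with
\begin{equation*}
  \zeta_a>\xi_a(p,n)-c\Delta_r\qquad\text{for all }a\in A.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\xi=\xi(p,n)$. Among the integer points $\zeta$ of $\Pi(p-\eps,n)$ choose one for which $y=\zeta-\lfloor\xi\rfloor$ has the smallest value of $\sum_{u\ne r}|y_u|$. We apply Lemma~\ref{lem:count} with $D=D_0=\{r\}$ and $f=\xi-\lfloor\xi\rfloor-\eps$. By Lemma~\ref{lem:xi}(3), the vector $f$ has at most $2r$ nonzero entries.

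Suppose that a vector $h$ as in Lemma~\ref{lem:count} exists. Change its entry $h_r$ so that $Mh=0$. For $u\ne r$, both $\lfloor\xi_u\rfloor+h_u$ and $\zeta_u-h_u$ lie between $\lfloor\xi_u\rfloor$ and $\zeta_u$, so they are nonnegative. If $h_r>0$, then $\xi+h$ is a point of $\Pi(p,n)$ with a smaller key than $\xi$. If $h_r\le0$, then $\zeta-h$ is a better choice than $\zeta$. Both cases are impossible.

Since $\delta\le\Delta_r$, we obtain $|y_a|\le c\Delta_r-1$ for all $a\in A$, and the assertion follows.
\end{proof}

The next proposition is the key to the differentials. It says that the coordinates $\xi_a$ vary little over the entire region below a Betti degree. The idea is that a long segment in $\Pi(p,n)$ leaves enough room to gain one more unit of slack in every representation, which turns $K^p(I^n)$ into a cone.

\begin{proposition}\label{prop:diameter}
Let $p$ be a Betti degree of $I^n$, and let $q\le p$ be a lattice point of $nP$. Then
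\begin{equation*}
  |\xi_a(p,n)-\xi_a(q,n)|<12rc\Delta\qquad\text{for all }a\in A.
\end{equation*}
\end{proposition}

\begin{proof}
Put $\xi=\xi(p,n)$, and let $\xi'$ arise from $\xi(q,n)$ by adding $p-q$ to the slack entries. Both points lie in $\Pi(p,n)$. Together they use at most $2r$ generator columns. These columns and the $r$ slack columns form a matrix of rank $r+1$. By Fact~\ref{fact:circuits}, the vector $\xi'-\xi$ is a sum of at most $2r$ circuits conformal to it.

Let $tg$ be one of these circuits, where $t>0$ and $g$ is a primitive integer vector. Let $D$ be the support of $g$, and let $a\in D\cap A$. It suffices to show that $t|g_a|<6c\Delta$. We assume the contrary.

\emph{Step 1: $D$ contains at least two slack columns.} Since $\xi+tg\ge0$, Lemma~\ref{lem:xi}(1) gives $g\succ0$. For $b\in A$, the inequality $g_b>0$ implies $\xi_b(q,n)=\xi'_b>0$. If no slack entry of $g$ were positive, then $-g$ would therefore be nonnegative outside the support of $\xi(q,n)$. This would give $-g\succ0$, which is absurd. So $g$ has a positive slack entry. As $g\succ0$, it also has a negative one.

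\emph{Step 2: the setting for Lemma~\ref{lem:count}.} Put $D_0=D\setminus\{a\}$. Since $g$ is primitive, $\iota=|g_a|$. Let $B$ and $\delta$ be as in that lemma. By Step~1, the basis $B$ still contains a slack column after any one column has been removed. Hence $|g_a|\le|\det B|\le\Delta$, and by Cramer's rule
\begin{equation}\label{eq:cramer}
  \text{every coordinate of a column of $M$ in the basis $B$ has absolute value at most }\frac{\Delta}{\delta|g_a|}.
\end{equation}
The midpoint $\eta=\xi+\frac t2g$ of $\xi$ and $\xi+tg$ lies in $\Pi(p,n)$ and satisfies $\eta_u\ge\frac t2|g_u|$ for all $u$. It uses at most $2r$ generator columns.

\emph{Step 3: rounding the midpoint.} Let $\eps\in K^p(I^n)$ be arbitrary. Consider the integer vectors $\zeta$ with $M\zeta=(p-\eps,n)$ that are nonnegative outside $D$; on $D$ we allow any sign. Such vectors exist because $x^{p-\eps}\in I^n$. Choose one for which $y=\zeta-\lfloor\eta\rfloor$ has the smallest value of $N=\sum_{u\notin D}|y_u|$, and put $f=\eta-\lfloor\eta\rfloor-\eps$.

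A vector $h$ as in Lemma~\ref{lem:count} could be completed on $D$ to an integer kernel vector and subtracted from $\zeta$. This would decrease $N$. So the lemma applies and gives $N<c\delta$.

Now consider
\begin{equation*}
  \sum_{u\in D}y_um_u=Mf-\sum_{u\notin D}y_um_u.
\end{equation*}
The left side shows that this vector equals $\sum_{u\in D_0}z_um_u$ with real numbers $z_u$. The right side and~\eqref{eq:cramer} show that
\begin{equation*}
  |z_u|\le(3r+N)\frac{\Delta}{\delta|g_a|}\le\frac{2c\Delta}{|g_a|}.
\end{equation*}
Put $z_a=0$. On $D$, the vector $y-z$ is a relation among the columns, so it equals $\theta g$ for some $\theta\in\R$. After subtracting an integer multiple of $g$ from $\zeta$, which changes nothing outside $D$, we may assume $|\theta|\le\frac12$. For $u\in D$ we have $|g_u|\ge1$, and therefore
\begin{equation*}
  \zeta_u>\frac t2|g_u|-1-\frac{2c\Delta}{|g_a|}-\frac12|g_u|
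  \ge|g_u|\left(\frac t2-\frac32-\frac{2c\Delta}{|g_a|}\right)
  \ge|g_u|\left(\frac t2-\frac{3c\Delta}{|g_a|}\right)\ge0.
\end{equation*}
Thus $\zeta$ is an integer point of $\Pi(p-\eps,n)$ with $\zeta_u\ge1$ for all $u\in D$.

\emph{Step 4: the contradiction.} Fix a slack column $v\in D$. By Step~3, we have $x^{p-\eps-\e_v}\in I^n$ for every $\eps\in K^p(I^n)$. Hence $K^p(I^n)$ is a cone with apex $v$. This contradicts Fact~\ref{fact:koszul}.
\end{proof}

\begin{theorem}\label{thm:translation}
Let $p$ be a lattice point of $nP$, and let $a\in A$.
\begin{enumerate}
\item If $\xi_a(p,n)\ge c\Delta_r$, then $K^p(I^n)=K^{p-a}(I^{n-1})$.
\item If $\xi_a(p,n)\ge13rc\Delta$ and $p$ is a Betti degree of $I^n$, then
\begin{equation*}
  (I^n)_{\le p}=x^a\,(I^{n-1})_{\le p-a}.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
In both statements the inclusion ``$\supseteq$'' follows from $x^aI^{n-1}\subseteq I^n$.

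(1) Let $\eps\in K^p(I^n)$. Proposition~\ref{prop:proximity} gives an integer point $\zeta\in\Pi(p-\eps,n)$ with $\zeta_a\ge1$. Hence $x^{p-a-\eps}\in I^{n-1}$.

(2) Let $q\le p$ with $x^q\in I^n$. We apply Proposition~\ref{prop:proximity} to $q$ with $\eps=0$, and then Proposition~\ref{prop:diameter}. This gives an integer point $\zeta\in\Pi(q,n)$ with
\begin{equation*}
  \zeta_a>\xi_a(q,n)-c\Delta>\xi_a(p,n)-13rc\Delta\ge0.
\end{equation*}
Hence $x^{q-a}\in I^{n-1}$, and $q-a\le p-a$.
\end{proof}

\section{Minimal generating sets and resolutions of powers}\label{sec:main}

We now combine the partition of Section~\ref{sec:coordinates} with Theorem~\ref{thm:translation}.

\begin{convention}\label{conv:main}
In this section, $T\ge c\Delta_r$ and $s\ge rT$ are integers, and $\sigma(q)=\sigma(q,s)$ is the set from Definition~\ref{def:sigma}. We may number the variables so that $\Delta_r$ is the smallest of the numbers $\Delta_v$.
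\end{convention}

\begin{theorem}\label{thm:generators}
Let $\ell\ge0$. The Betti degrees of $I^{s+\ell}$ are the vectors $q+w$, where $q$ is a Betti degree of $I^s$ and $w\in\ell\sigma(q)$. Each of them arises from exactly one pair $(q,w)$, and
\begin{equation*}
  \beta_{i,q+w}(I^{s+\ell})=\beta_{i,q}(I^s)\qquad\text{for all }i.
\end{equation*}
In particular,
\begin{equation*}
  \G(I^{s+\ell})=\biguplus_{x^q\in\G(I^s)}\{x^{q+w}\mid w\in\ell\sigma(q)\}.
\end{equation*}
\end{theorem}

\begin{proof}
Every Betti degree of $I^{s+\ell}$ is a lattice point of $(s+\ell)P$. By Proposition~\ref{prop:partition}, every such lattice point is uniquely of the form $q+w$ with a lattice point $q\in sP$ and $w\in\ell\sigma(q)$. Write $w=b_1+\dots+b_\ell$ as in that proposition, and put $p_k=q+b_1+\dots+b_k$. Then $\xi_{b_k}(p_k,s+k)\ge T$. By Theorem~\ref{thm:translation}(1),
\begin{equation*}
  K^{p_k}(I^{s+k})=K^{p_{k-1}}(I^{s+k-1})\qquad\text{for }1\le k\le\ell.
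\end{equation*}
The assertions now follow from Fact~\ref{fact:koszul}.
\end{proof}

Since $\sigma(q)$ is affinely independent, the set $\ell\sigma(q)$ has $\binom{\ell+|\sigma(q)|-1}{|\sigma(q)|-1}$ elements. This makes Kodiyalam's theorem explicit for monomial ideals.

\begin{corollary}\label{cor:polynomial}
For all $i\ge0$ and $\ell\ge0$, the $i$-th total Betti number of $I^{s+\ell}$ is
\begin{equation*}
  \beta_i(I^{s+\ell})=\sum_q\beta_{i,q}(I^s)\binom{\ell+|\sigma(q)|-1}{|\sigma(q)|-1}.
\end{equation*}
In particular, $\mu(I^n)$ and all $\beta_i(I^n)$ are polynomial in $n$ for $n\ge rc\Delta_r$.
\end{corollary}

\begin{remark}\label{rem:link}
For a set $\tau$ of persistent generators, let $\mathsf C_\tau$ be the ideal generated by the monomials $x^q\in\G(I^s)$ with $\sigma(q)=\tau$. Theorem~\ref{thm:generators} says that
\begin{equation*}
  I^{s+\ell}=\sum_\tau\,(x^a\mid a\in\tau)^\ell\,\mathsf C_\tau,
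\end{equation*}
and that the products on the right are pairwise distinct minimal generators. This formula replaces the link operation. For $r=2$, the set $\tau$ is a vertex or an edge of the Newton polygon, and the ideals $\mathsf C_\tau$ for edges play the role of the repeated pieces in~\cite{RR}. If $d$ is the smaller of the ranges of the $x_1$- and $x_2$-exponents, our threshold is $\min\{12\mu,882\}\cdot d$, compared with $\mu(d^2-1)+1$ in~\cite{RR}.
\end{remark}

We come to the main result. The resolutions $F(I^n)$ are those of Lemma~\ref{lem:canonical}.

\begin{theorem}\label{thm:resolution}
In the setting of Convention~\ref{conv:main}, suppose that $T\ge13rc\Delta$, and let $\ell\ge0$.
\begin{enumerate}
\item For every Betti degree $q$ of $I^s$ and every $w\in\ell\sigma(q)$,
\begin{equation*}
  (I^{s+\ell})_{\le q+w}=x^w\,(I^s)_{\le q}.
\end{equation*}
\item The minimal free resolution $F(I^{s+\ell})$ has the basis $\bb_{i,q+w,j}$, where $\bb_{i,q,j}$ runs through the basis of $F(I^s)$ and $w$ runs through $\ell\sigma(q)$. Each basis element occurs once. If $i\ge1$ and
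\begin{equation*}
  \partial\bb_{i,q,j}=\sum_{q',j'}\gamma_{q',j'}\,x^{q-q'}\bb_{i-1,q',j'}
  \qquad(\gamma_{q',j'}\in\K)
\end{equation*}
in $F(I^s)$, then in $F(I^{s+\ell})$
\begin{equation*}
  \partial\bb_{i,q+w,j}=\sum_{q',j'}\gamma_{q',j'}\,x^{q-q'}\bb_{i-1,q'+w,j'}.
\end{equation*}
\end{enumerate}
In particular, if $I$ is generated in degrees at most $d$, then this description is available for every $s\ge13r^2(10r+1)^rd^{r-1}$.
\end{theorem}

\begin{proof}
We use the notation from the proof of Theorem~\ref{thm:generators}. That proof shows that each $p_k$ is a Betti degree of $I^{s+k}$. Since $\xi_{b_k}(p_k,s+k)\ge T$, Theorem~\ref{thm:translation}(2) gives
\begin{equation*}
  (I^{s+k})_{\le p_k}=x^{b_k}(I^{s+k-1})_{\le p_{k-1}}\qquad\text{for }1\le k\le\ell.
\end{equation*}
This proves (1). In (2), the description of the basis is Theorem~\ref{thm:generators}, and the formula for the boundary follows from (1) and Lemma~\ref{lem:canonical}. For the last assertion, take $T=13rc\Delta$ and use Remark~\ref{rem:Delta}.
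\end{proof}

Every column of a differential of $F(I^{s+\ell})$ is thus a copy of a column of $F(I^s)$, and every column of $F(I^s)$ is copied at least once. We record two consequences, both under the hypotheses of Theorem~\ref{thm:resolution}.

\begin{corollary}\label{cor:entries}
For each $i\ge1$, the set of nonzero entries of the $i$-th differential of $F(I^n)$ is the same for all $n\ge s$. In particular, the ideal generated by the entries of the $i$-th differential in any minimal free resolution of $I^n$ does not depend on $n\ge s$.
\end{corollary}

\begin{corollary}\label{cor:runtime}
Fix $r$. Given $F(I^s)$ and the sets $\sigma(q)$, one can write down $F(I^{s+\ell})$ with a bounded number of additions of exponents per basis element and per nonzero matrix entry.
\end{corollary}

\begin{remark}
The second term in the definition of $c$ shows that $s\ge39r^3\mu\Delta$ is also sufficient in Theorem~\ref{thm:resolution}. This is useful when $r$ is large and the minors are small. For example, let $I$ be the edge ideal of a bipartite graph. The rows of the generator columns are then the incidence vectors of two laminar families of sets of edges, so $M$ is totally unimodular and $\Delta=1$. In this case the threshold is polynomial in the number of vertices.
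\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

The first example shows that the order $d^{r-1}$ is optimal in both theorems and in Corollary~\ref{cor:polynomial}. Configurations of this type also give lower bounds for sumsets, see~\cite{CG}.

\begin{example}\label{ex:sharp}
Let $d\ge3$ and
\begin{equation*}
  I=(x_1^{d-1}x_2,\ x_2^{d-1}x_3,\ \dots,\ x_{r-1}^{d-1}x_r,\ x_r^{d-1}x_1,\ x_r^d).
\end{equation*}
The $r+1$ exponent vectors span $\R^r$, so up to sign they satisfy exactly one primitive integer relation. Let $\gamma_1,\dots,\gamma_{r+1}$ be its coefficients. The first $r-1$ coordinates give
\begin{equation*}
  \gamma_r=-(d-1)\gamma_1\qquad\text{and}\qquad\gamma_{v-1}=-(d-1)\gamma_v\quad\text{for }2\le v\le r-1.
\end{equation*}
It follows that $\gamma_{r-1}\ne0$ and $|\gamma_r|\ge(d-1)^{r-1}$. The algebra generated by the $r+1$ monomials is therefore a hypersurface of some degree $\kappa\ge(d-1)^{r-1}$.

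All generators have the same degree, so $\mu(I^n)$ is the Hilbert function of this hypersurface:
\begin{equation*}
  \mu(I^n)=
  \begin{cases}
    \binom{n+r}{r}&\text{if }n<\kappa,\\[2pt]
    \binom{n+r}{r}-\binom{n-\kappa+r}{r}&\text{if }n\ge\kappa.
  \end{cases}
\end{equation*}
The polynomial $\binom{n-\kappa+r}{r}$ does not vanish for $n<\kappa-r$. So if $\mu(I^n)$ is a polynomial for $n\ge s$, then $s\ge(d-1)^{r-1}-r$.
\end{example}

The threshold for generators and Betti numbers ignores the exponents of one variable. The second example shows that Theorem~\ref{thm:resolution}(1) cannot do so. In particular, it is not a consequence of the proximity estimate.

\begin{example}\label{ex:long}
Let $L\ge2$ and $I=(xz,yz,x^L)\subseteq\K[x,y,z]$. Take $x$ as the last variable. Then $\Delta_r=1$, so Theorem~\ref{thm:generators} applies with $s=81$ for every $L$.

Let $p$ be the exponent vector of $x^Ly^{L-1}z^L$. The products of $L$ generators that divide this monomial are $x^Ly^{L-1}z^{L-1}$ and the monomials $x^ky^{L-k}z^L$ with $1\le k\le L$. None of them divides another. In $K^p(I^L)$ the vertex $z$ is isolated and $x$ is a second vertex, so $\beta_{1,p}(I^L)\ne0$.

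The ideal $(I^L)_{\le p}$ has $L+1$ minimal generators, whereas $I^s$ has at most $\binom{s+2}{2}$. Hence the conclusion of Theorem~\ref{thm:resolution}(1) fails whenever $\binom{s+2}{2}\le L$.
\end{example}

\end{document}
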